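\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE Infinite-body optimal transport with Coulomb cost:\\[2mm]
a proof by Cauchy--Schwarz}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3in}

\noindent
{\bf Abstract.} Cotar, Friesecke and Pass showed that the independent measure
solves the symmetric infinite-body optimal transport (OT) problem for pair costs
with nonnegative Fourier transform, and that it is the only solution when the
transform is positive, as it is for the Coulomb cost. We prove this theorem in
about a page. Both optimality and uniqueness come from one inequality for
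characteristic functions, obtained by applying Cauchy--Schwarz to a finite
average. The Coulomb case follows from the Gaussian case by integrating over the
width. Neither de Finetti's theorem nor any potential theory is needed. We also
include a short proof that the optimal $N$-body cost per pair converges to the
infinite-body one.

\section{Introduction}

{\bf Optimal transport with many particles.}
In the strong-interaction limit of density functional theory, one minimizes the
Coulomb repulsion of $N$ electrons over all joint distributions with a prescribed
one-body marginal $\mu$. This is an OT problem with $N$ marginals
\cite{BDG12,CFK13}. Cotar, Friesecke and Pass \cite{CFP15} introduced its
counterpart for $N=\infty$ and found that correlations then bring no gain: the
best choice is to place the particles independently. Our aim is to give an
elementary reason for this.
\\[2mm]
{\bf Previous results.}
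The proof in \cite{CFP15} starts from the de Finetti--Hewitt--Savage theorem,
which writes each competitor as a mixture $\int Q^{\otimes\infty}d\nu(Q)$ of
independent measures. The excess cost is then expressed through the variance of
$\hat Q(k)$ under $\nu$. Since the measures $Q$ may be singular, this requires a
Plancherel formula for the energy of an arbitrary probability measure. That
formula is proved by mollification for bounded costs. For the Coulomb cost it is
taken from \cite{CF09}, where it rests on Newton's screening theorem.

The simplest later proof known to us is that of Petrache \cite{Pe15}. He shows,
on any Polish space and for lower semicontinuous $c\ge0$, that independence is
(uniquely) optimal for all marginals of finite energy exactly when
$Q\mapsto\iint c\,dQ\,dQ$ is (strictly) convex. His argument also starts from the
de Finetti--Hewitt--Savage theorem. To apply it to the Coulomb cost one must in
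addition know the strict convexity of the Coulomb energy on all probability
measures of finite energy, for which \cite{Pe15} refers to the Fourier criterion
of \cite{CFP15}. Further results on large $N$ include next-order asymptotics
\cite{CP19} and the $\Gamma$-limit of the optimal cost \cite{BB22}.
\\[2mm]
{\bf Main results.}
We reprove the theorem of \cite{CFP15} under its original hypotheses, and remove
both of the substantial inputs just described. The representation theorem is
replaced by Lemma \ref{key}, whose proof consists in expanding a square. The
energy theory of singular measures is replaced by Tonelli's theorem. From Fourier
analysis we use only two textbook facts: the inversion formula for a continuous
$f$ with $f,\hat f\in L^1$, and the fact that a probability measure on $\R^n$ is
determined by its characteristic function.

The devices involved are classical. Second moments of averages of exchangeable
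variables go back to de Finetti \cite{dF37}, and replacing one variable by an
average of many is a standard step in proofs of his theorem
\cite[Chapter 1]{Ka05}. That factorization of pairs forces full factorization is
familiar from propagation of chaos \cite[Proposition 2.2]{Sz91} and from
\cite{Hu97}. Mixtures of Gaussians were studied by Schoenberg \cite{Sc38}, and
splitting the Coulomb cost into positive definite pieces is a tool in
\cite{CP19}. What we contribute is the observation that these devices, in the
form of inequality (\ref{keyineq}), prove the whole theorem directly.
\\[2mm]
{\bf Precise statement of results.}
Let $\calP^\infty_{sym}(\R^d)$ be the set of Borel probability measures on
$(\R^d)^\infty$ that are invariant under all permutations of finitely many
coordinates. We write $\gamma\mapsto\mu$ if each coordinate has law
$\mu\in\calP(\R^d)$. For a symmetric Borel cost $c:\R^{2d}\to[0,\infty]$, put
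\begin{equation}\label{cost}
 C_\infty[\gamma]:=\lim_{N\to\infty}\binom N2^{-1}\sum_{1\le i<j\le N}
 \int c(x_i,x_j)\,d\gamma=\int c(x_1,x_2)\,d\gamma .
\end{equation}
The second equality holds because all terms of the sum are equal. The
infinite-body OT problem is
\begin{equation}\label{problem}
 F^{OT}_\infty[\mu]:=\inf\bigl\{C_\infty[\gamma]\;:\;
 \gamma\in\calP^\infty_{sym}(\R^d),\ \gamma\mapsto\mu\bigr\}.
\end{equation}
Our Fourier convention is $\hat f(k)=\int e^{-ik\cdot z}f(z)\,dz$.

\begin{theorem}[Optimality of independence \cite{CFP15}]\label{main}
Let $c(x,y)=\ell(x-y)$ with $\ell:\R^d\to[0,\infty]$ even. Suppose that one of
the following holds:
\begin{itemize}
\item[(i)] $\ell$ is bounded, continuous and integrable, and $\hat\ell\ge0$;
\item[(ii)] $d=3$ and $\ell(z)=1/|z|$.
\end{itemize}
Let $\mu\in\calP(\R^d)$ satisfy $\iint c\,d\mu\,d\mu<\infty$, and set
$\gamma_0=\mu^{\otimes\infty}$.
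\begin{itemize}
\item[(a)] The infimum in (\ref{problem}) is attained at $\gamma_0$, so that
$F^{OT}_\infty[\mu]=\iint c\,d\mu\,d\mu$.
\item[(b)] In case (i) with $\hat\ell>0$ everywhere, and always in case (ii),
there is no other minimizer.
\end{itemize}
\end{theorem}

For completeness we also prove the companion result of \cite{CFP15}. Let
$F^{OT}_N[\mu]$ be the optimal $N$-body cost per pair, that is, the infimum of
$\int c(x_1,x_2)\,d\gamma_N$ over symmetric probability measures $\gamma_N$ on
$(\R^d)^N$ with $\gamma_N\mapsto\mu$.

\begin{theorem}[Convergence of the $N$-body cost \cite{CFP15}]\label{conv}
Let $c:\R^{2d}\to[0,\infty]$ be symmetric, and either bounded and Borel, or lower
semicontinuous. Then $F^{OT}_N[\mu]\to F^{OT}_\infty[\mu]$ in $[0,\infty]$ for
every $\mu\in\calP(\R^d)$.
\end{theorem}

\noindent
{\bf Plan of paper.}
Section \ref{S2} contains the complete proof of Theorem \ref{main}. Section
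\ref{S3}, which is independent of it, contains the proof of Theorem \ref{conv}.

\section{Solving the infinite-body OT problem}\label{S2}

Fix $\gamma\in\calP^\infty_{sym}(\R^d)$ with $\gamma\mapsto\mu$. Denote the
coordinates by $X_1,X_2,\ldots$ and expectation under $\gamma$ by $\E$. Define
the continuous functions
$$
 \phi_m(k_1,\ldots,k_m):=\E\,e^{i(k_1\cdot X_1+\cdots+k_m\cdot X_m)},\qquad
 V(k):=\phi_2(k,-k)-|\phi_1(k)|^2 .
$$
Exchanging $X_1$ and $X_2$ shows that $V$ is real.

\subsection{An inequality for characteristic functions}

\begin{lemma}\label{key}
For all $m\ge1$ and $k_1,\ldots,k_m,k\in\R^d$,
\begin{equation}\label{keyineq}
 \bigl|\phi_{m+1}(k_1,\ldots,k_m,k)-\phi_m(k_1,\ldots,k_m)\,\phi_1(k)\bigr|^2
 \;\le\; V(k).
\end{equation}
Consequently $V\ge0$, and $V\equiv0$ only if $\gamma=\gamma_0$.
\end{lemma}

\begin{proof}
Put $G=e^{i(k_1\cdot X_1+\cdots+k_m\cdot X_m)}$ and
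$Y_j=e^{ik\cdot X_j}-\phi_1(k)$. The left side of (\ref{keyineq}) is
$|\E[GY_{m+1}]|^2$. By the symmetry of $\gamma$, the number $\E[GY_j]$ is the
same for all $j>m$, and
$$
 \E|Y_j|^2=1-|\phi_1(k)|^2\le1,\qquad
 \E[Y_j\overline{Y_l}]=V(k)\quad(j\ne l).
$$
Since $|G|=1$, the Cauchy--Schwarz inequality gives, for every $n\ge1$,
$$
 \bigl|\E[GY_{m+1}]\bigr|^2
 =\Bigl|\E\Bigl[G\cdot\frac1n\sum_{j=m+1}^{m+n}Y_j\Bigr]\Bigr|^2
 \le\E\Bigl|\frac1n\sum_{j=m+1}^{m+n}Y_j\Bigr|^2
 \le\frac1n+\Bigl(1-\frac1n\Bigr)V(k).
$$
Letting $n\to\infty$ proves (\ref{keyineq}). If $V\equiv0$, then (\ref{keyineq})
and induction give $\phi_m(k_1,\ldots,k_m)=\phi_1(k_1)\cdots\phi_1(k_m)$. Thus
$(X_1,\ldots,X_m)$ has law $\mu^{\otimes m}$ for every $m$, which means that
$\gamma=\gamma_0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We write $C^\ell_\infty[\gamma]=\E\,\ell(X_1-X_2)$ to display the dependence on
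the cost. Note that $C^\ell_\infty[\gamma_0]=\iint c\,d\mu\,d\mu$.
\\[2mm]
{\bf Case (i).} We first recall why $\hat\ell$ is integrable. By Fubini's theorem,
$$
 \int\hat\ell(k)\,e^{-\eps|k|^2}dk
 =\int\ell(z)\Bigl(\frac\pi\eps\Bigr)^{d/2}e^{-|z|^2/4\eps}\,dz
 \le(2\pi)^d\sup\ell ,
$$
and since $\hat\ell\ge0$ we may let $\eps\downarrow0$ by monotone convergence.
Hence $\ell(z)=(2\pi)^{-d}\int\hat\ell(k)e^{ik\cdot z}dk$ for every $z$. Put
$z=X_1-X_2$, take expectations under $\gamma$ and under $\gamma_0$, and subtract.
The respective means of $e^{ik\cdot(X_1-X_2)}$ are $\phi_2(k,-k)$ and
$|\phi_1(k)|^2$, so Fubini's theorem gives
\begin{equation}\label{gap}
 C^\ell_\infty[\gamma]-C^\ell_\infty[\gamma_0]
 =(2\pi)^{-d}\int\hat\ell(k)\,V(k)\,dk .
\end{equation}
By Lemma \ref{key} the integrand is nonnegative, which proves (a). If
$\gamma\neq\gamma_0$, the lemma shows that the continuous function $V$ is
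positive on a nonempty open set. When $\hat\ell>0$ the integral is therefore
positive, which proves (b).
\\[2mm]
{\bf Case (ii).} For $t>0$ the Gaussian $g_t(z)=e^{-t^2|z|^2}$ falls under case
(i), and $\hat g_t(k)=\pi^{3/2}t^{-3}e^{-|k|^2/4t^2}>0$. Moreover
$$
 \ell(z)=\frac1{|z|}=\frac2{\sqrt\pi}\int_0^\infty g_t(z)\,dt
 \qquad\mbox{for all }z\in\R^3,
$$
both sides being infinite at $z=0$. Let $\gamma\ne\gamma_0$. By case (i),
$C^{g_t}_\infty[\gamma]>C^{g_t}_\infty[\gamma_0]$ for every $t>0$. Tonelli's
theorem now gives
$$
 C^\ell_\infty[\gamma]=\frac2{\sqrt\pi}\int_0^\infty C^{g_t}_\infty[\gamma]\,dt
 \;>\;\frac2{\sqrt\pi}\int_0^\infty C^{g_t}_\infty[\gamma_0]\,dt
 =C^\ell_\infty[\gamma_0].
$$
The inequality remains strict after integration because the right side is finite
by hypothesis. This proves both (a) and (b). \qed

\begin{remark}\rm
(a) In the de Finetti representation of $\gamma$, the number $V(k)$ is the
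variance of $\hat Q(k)$. Thus (\ref{gap}) is the variance formula of
\cite{CFP15}. Here it is needed only for bounded costs, and the sign of $V$ and
the case of equality are obtained without constructing the random measure $Q$.

(b) The proof of case (ii) applies unchanged, in any dimension, to
$\ell=\int_0^\infty g_t\,d\sigma(t)$ for any nonzero $\sigma$-finite positive
measure on $(0,\infty)$. Taking $d\sigma=2\Gamma(s/2)^{-1}t^{s-1}dt$ gives the
Riesz costs $|z|^{-s}$, $0<s<d$, which are also treated in \cite{Pe15}.
\end{remark}

\section{From the $N$-body to the infinite-body OT problem}\label{S3}

The construction below is sampling with replacement. It is due to Diaconis and
Freedman \cite{DF80} and is also the one used in \cite{CFP15}. Our only change is
to pass to the limit directly on $(\R^d)^\infty$, which makes it unnecessary to
discuss representable pair measures or the existence of minimizers.
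\\[2mm]
{\bf Proof of Theorem \ref{conv}.}
Projecting onto the first $N$ coordinates shows that
$F^{OT}_N[\mu]\le F^{OT}_\infty[\mu]$. It remains to prove that
$F^{OT}_\infty[\mu]\le L:=\liminf_N F^{OT}_N[\mu]$, and we may assume $L<\infty$.
Along a subsequence, choose symmetric measures $\gamma_N\mapsto\mu$ on $(\R^d)^N$
with $a_N:=\int c(x_1,x_2)\,d\gamma_N\to L$.

Let $(Z_1,\ldots,Z_N)$ have law $\gamma_N$. Let $I_1,I_2,\ldots$ be uniform on
$\{1,\ldots,N\}$, independent of each other and of the $Z_j$. The law
$\tilde\gamma_N$ of $(Z_{I_1},Z_{I_2},\ldots)$ lies in $\calP^\infty_{sym}(\R^d)$
and has marginal $\mu$. The event $I_1=I_2$ has probability $1/N$, and
conditionally on its complement $(Z_{I_1},Z_{I_2})$ has the law of $(Z_1,Z_2)$.
Hence, for every $M>0$,
\begin{equation}\label{sampling}
 \int\min\{c(x_1,x_2),M\}\,d\tilde\gamma_N\le a_N+\frac MN .
\end{equation}
If $c$ is bounded, take $M\ge\sup c$. Then $F^{OT}_\infty[\mu]\le a_N+M/N\to L$,
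as required.

Now let $c$ be lower semicontinuous. Given $\eps>0$, choose compact sets
$K_j\subset\R^d$ with $\mu(K_j)\ge1-2^{-j}\eps$. Every $\tilde\gamma_N$ gives
mass at least $1-\eps$ to the compact set $\prod_{j\ge1}K_j$. By Prokhorov's
theorem, a further subsequence converges weakly to a probability measure
$\gamma$. Permutations and projections are continuous, so $\gamma$ is symmetric
and $\gamma\mapsto\mu$. Since $\min\{c,M\}$ is bounded and lower semicontinuous,
(\ref{sampling}) and the portmanteau theorem give
$\int\min\{c(x_1,x_2),M\}\,d\gamma\le L$. Letting $M\uparrow\infty$ yields
$F^{OT}_\infty[\mu]\le C_\infty[\gamma]\le L$. \qed

\section{Conclusions}

In a symmetric system of infinitely many particles, a single particle can be
replaced by an average of arbitrarily many. As a result, the pair correlation
$V(k)$ bounds the squared correlation between the Fourier mode $k$ of one
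particle and any Fourier mode of the others. A cost with positive Fourier
transform charges for each $V(k)$, and so it charges for every departure from
independence.

\end{document}
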